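\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={160mm,230mm},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rd}{{\operatorname{red}}}
\newcommand{\sep}{{\operatorname{sep}}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gmu}{\boldsymbol{\mu}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
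\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}

\numberwithin{equation}{section}

\begin{document}

\title[Integral dependence and weighted resolution of plane curves]
{Integral dependence, generic translates, and weighted resolution of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Abramovich, Quek and Schober on torus-equivariant weighted resolution of plane curves over an arbitrary field. One equation of integral dependence replaces the theory of characteristic polyhedra and gives a closed formula for the center. The center is constructed without using the torus. The action then reduces the drop of the order to points of codimension one in the exceptional divisor.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
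\tableofcontents

\section{Introduction}

This note is about resolving plane curves by weighted blow-ups, in any characteristic. That plane curves can be resolved is classical. The merit of the weighted method is that a single canonical blow-up lowers the order.

In characteristic $0$ the method is due to Abramovich--Temkin--W{\l}odarczyk \cite{ATW} and to McQuillan with Marzo \cite{McQuillan}. W{\l}odarczyk \cite{Wlodarczyk} recast it in terms of torus actions, and Brais \cite{Brais} gave a streamlined treatment, also in characteristic $0$. In positive characteristic the weighted blow-up of a surface may have non-reduced stabilizers, so the next step is no longer a problem about plane curves. Abramovich, Quek and Schober first avoided this by using multi-weighted blow-ups over perfect fields \cite{AQS-plane}. They then treated weighted blow-ups themselves, over any field, by proving the following equivariant statement.

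\begin{Thm}[{\cite[Theorem~1.1]{AQS}}]\label{Thm:main}
Let $k$ be a field, $\cW$ a regular scheme of dimension $n+2$ essentially of finite type over $k$, and $\cZ\subset\cW$ a hypersurface. Suppose that $T=\Gm^n$ acts on $\cW$ with finite, not necessarily reduced, stabilizers and preserves $\cZ$. Let $\cQ\subset\cZ$ be a closed orbit along which $\cZ_\rd$ is singular.
\begin{enumerate}
\item Among the centers supported along $\cQ$ and admissible for $\cZ$, exactly one, $J=(x_1^{a_1},x_2^{a_2})$, has maximal invariant $(a_1,a_2)$. It is $T$-invariant, it is stable under separable extensions of $k$, and $a_1$ is the order of $\cZ$ along $\cQ$.

\item Let $\bar J$ be the reduced center of $J$, let $B\to\cW$ be the degeneration to its normal cone, and put $\cW'=B_+$. The action of $T$ lifts to an action of $T'=T\times\Gm$ on $\cW'$ with finite stabilizers. The morphism $[\cW'/T']\to[\cW/T]$ is the weighted blow-up along $\bar J$, and is a proper birational morphism of tame Artin stacks.

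\item At every point over $\cQ$, the proper transform $\cZ'\subset\cW'$ has logarithmic order less than $a_1$ with respect to the exceptional divisor. In particular, the invariants of $\cZ'$ over $\cQ$ are less than $(a_1,a_2)$.
\end{enumerate}
After finitely many iterations one reaches $\cZ^{(m)}\subset\cW^{(m)}$ with $\cZ^{(m)}_\rd$ regular. The quotients by $T^{(m)}$ form an embedded resolution of $[\cZ/T]\subset[\cW/T]$ by tame Artin stacks.
\end{Thm}

The case $n=0$ is the stack-theoretic embedded resolution of a curve on a regular surface.

The proof in \cite{AQS} obtains $J$ at the generic point of $\cQ$ from theorems on characteristic polyhedra \cite{Hironaka,CP,CJSch}, and then moves it along $\cQ$ by translations. We give a proof that needs neither step. It passes through a statement with no group action, whose terms are recalled in Section~\ref{Sec:centers}.

\begin{Thm}\label{Thm:center}
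Let $\cZ$ be a hypersurface in a regular scheme $\cW$ essentially of finite type over a field. Let $\cQ\subset\cZ$ be a regular integral closed subscheme, of codimension two in $\cW$. Assume that $\cZ$ has the same order $\nu$ at all points of $\cQ$, and that $\cZ_\rd$ is singular at the generic point of $\cQ$.
\begin{enumerate}
\item There is a unique admissible center $J$ along $\cQ$ of maximal invariant $(a_1,a_2)$. We have $a_1=\nu$ and, as valuative $\IQ$-ideals,
\begin{equation}\label{eq:formula}
J=\cI_\cZ+\cI_\cQ^{\,a_2}.
\end{equation}
\item Every component of the weighted normal cone of $\cZ$ along $J$ has multiplicity less than $\nu$.
\item If $g\colon\cW_1\to\cW$ is a regular morphism, then along each component of $g^{-1}\cQ$ the pullback of $J$ is the unique center of maximal invariant admissible for $g^{-1}\cZ$.
\end{enumerate}
\end{Thm}

The idea is that, for $a_1=\nu<a_2$, admissibility is an equation of integral dependence for $x_1$ on $\cZ$. This equation gives \eqref{eq:formula}, hence uniqueness. It also bounds $a_2$ in terms of the conductor of $\cZ_\rd$, hence gives existence. Theorem~\ref{Thm:main}(3) then follows from Theorem~\ref{Thm:center}(2), because a generic translation takes any point of the exceptional divisor to a point of codimension at most one in that divisor.

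Sections~\ref{Sec:local} and~\ref{Sec:orbits} contain these arguments, and Section~\ref{Sec:proofs} assembles them. Section~\ref{Sec:comparison} compares the two proofs and records the ideas taken from earlier work.

\begin{Rk}\label{Rk:conventions}
Schemes are Noetherian, and a hypersurface is an effective Cartier divisor. Besides basic properties of regular local rings and quotient stacks, we use two standard facts.
\begin{enumerate}
\item A reduced scheme essentially of finite type over a field has closed singular locus and finite normalization \cite[7.8.3]{EGA}.
\item A morphism $g\colon X_1\to X$ is \emph{regular} if it is flat with geometrically regular fibers. Examples are smooth morphisms, the projection $\cW\times_kk'\to\cW$ for a separable extension $k'/k$, and finite type base changes of regular morphisms. For regular $g$, the scheme $X_1$ is regular at $z$ if and only if $X$ is regular at $g(z)$. In that case a regular system of parameters at $g(z)$ extends to one at $z$, so pullback preserves orders of functions. See \cite[\S\S6.5--6.8]{EGA}.
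\end{enumerate}
\end{Rk}

\section{A brief review of centers and Rees algebras}\label{Sec:centers}

This section is standard; see \cite{QR,Wlodarczyk}. Let $R$ be a regular domain and $P=(x_1,x_2)$ a prime of height two such that $\bar R=R/P$ is regular.

\begin{Def}
Given rational numbers $0<a_1\le a_2$, let $w_1\ge w_2$ be the coprime positive integers with $a_1w_1=a_2w_2=:\ell$. The \emph{center} $J=(x_1^{a_1},x_2^{a_2})$ along $P$ consists of the \emph{invariant} $(a_1,a_2)$ and the filtration
\[
I_m=(x_1^ix_2^j\mid iw_1+jw_2\ge m),\qquad m\in\IZ .
\]
The filtration alone is the \emph{reduced center} $\bar J=(x_1^{1/w_1},x_2^{1/w_2})$. The center is \emph{admissible} for $f\in R$ if $f\in I_{\lceil\ell\rceil}$, the ideal generated by the $x_1^ix_2^j$ with $i/a_1+j/a_2\ge1$. Invariants are ordered lexicographically.
\end{Def}

The extended Rees algebra $\tilde R=\bigoplus_{m\in\IZ}I_ms^{-m}\subset R[s^{\pm1}]$ is generated over $R$ by $s$ and the elements $x_i'=x_is^{-w_i}$.

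\begin{Lem}\label{Lem:Rees}
The ring $\tilde R$ is regular, and $\tilde R/(s)=\bigoplus_m I_m/I_{m+1}$ is the polynomial ring $\bar R[X_1,X_2]$ on the classes $X_i$ of $x_i'$, with $\deg X_i=w_i$.
\end{Lem}

\begin{proof}
In the polynomial ring $R[s,X_1,X_2]$ put $g_i=x_i-s^{w_i}X_i$, and let $D$ be the quotient by $(g_1,g_2)$. The ideal $(s,g_1,g_2)=(s,x_1,x_2)$ has height three and regular quotient $\bar R[X_1,X_2]$. So $s,g_1,g_2$ are part of a regular system of parameters at every prime containing them. Hence $D$ is regular along $V(s)$, and $s$ is a non-zero-divisor in $D$. Thus $D$ embeds in the regular ring $D[1/s]=R[s^{\pm1}]$, and its image is $\tilde R$.
\end{proof}

Since $\bar R[X_1,X_2]$ is a domain, $v_J(h)=\frac1\ell\sup\{m\mid h\in I_m\}$ is a valuation. It is the monomial valuation with $v_J(x_i)=1/a_i$ by which centers are described in \cite[Section~3]{AQS}. It vanishes on $R\smallsetminus P$, so $I_mR_P\cap R=I_m$. For $w_1=w_2=1$ this reads
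\begin{equation}\label{eq:symbolic}
P^mR_P\cap R=P^m .
\end{equation}

Now let $\cQ$ be a regular integral closed subscheme of codimension two in a regular scheme $\cW$. A \emph{center along $\cQ$} is an invariant $(a_1,a_2)$ together with ideals $\cI_m\subset\cO_\cW$ which are trivial off $\cQ$ and have the above form near each point of $\cQ$, with $P$ the ideal of $\cQ$. It is admissible for a hypersurface $\cZ$ if it is so for local equations $f$ of $\cZ$. We put
\[
B=\Spec_\cW\bigoplus_{m\in\IZ}\cI_ms^{-m},\qquad \cN=V(s)\subset B,\qquad B_+=B\smallsetminus V(x_1',x_2').
\]
Here $(x_1',x_2')$ is the ideal generated by all elements of positive degree, so it is globally defined. The grading gives an action of $\Gm$, and the \emph{weighted blow-up} along $\bar J$ is $[B_+/\Gm]\to\cW$.

Suppose that $v_J(f)=1$. The \emph{initial form} of $f$ is its class $F\neq0$ in $I_\ell/I_{\ell+1}\subset\bar R[X_1,X_2]$. The \emph{proper transform} of $\cZ$ is given by $fs^{-\ell}$. This function restricts to $F$ on $\cN$, and the divisor $\cC=V(F)\subset\cN$ is the \emph{weighted normal cone} of $\cZ$ along $J$.

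\section{Integral dependence and the maximal center}\label{Sec:local}

In this section $(R,\mm)$ is a regular local ring of any dimension, $P$ is as above, and
\[
f\in P^\nu\smallsetminus\mm^{\nu+1},\qquad \nu\ge1 .
\]
Centers are taken along $P$, and admissibility refers to $f$. An admissible center is \emph{maximal} if no admissible center has a larger invariant.

If $(x_1^{a_1},x_2^{a_2})$ is admissible then $f\in P^{\lceil a_1\rceil}$, so $a_1\le\nu$. As $(x_1^\nu,x_2^\nu)$ is admissible, we need only consider centers
\[
J=(x_1^\nu,x_2^{\nu\delta}),\qquad \delta\in\IQ_{\ge1}.
\]
We call $\delta$ the \emph{slope}. Here $\delta=w_1/w_2$ and $\ell=\nu w_1$. Such a center is admissible exactly when we can write
\begin{equation}\label{eq:key}
f=c_0x_1^\nu+\sum_{i=1}^\nu c_i\,x_1^{\nu-i}x_2^{\lceil i\delta\rceil},\qquad c_i\in R .
\end{equation}
Since $f\notin\mm^{\nu+1}$, some monomial of total degree $\nu$ in \eqref{eq:key} has a unit coefficient. In particular, \emph{$c_0$ is a unit if $\delta>1$}. For every $\delta$ this monomial has weight $\ell$, so $v_J(f)=1$ and the initial form satisfies
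\begin{equation}\label{eq:orderF}
F\notin\nn^{\nu+1},\qquad\text{where }\nn=(\mm,X_1,X_2)\subset\bar R[X_1,X_2].
\end{equation}

\begin{Lem}[Uniqueness]\label{Lem:unique}
If $J=(x_1^\nu,x_2^{\nu\delta})$ is admissible, then every valuation $v$ which is non-negative on $R$ satisfies
\begin{equation}\label{eq:valuative}
\min\{\nu\,v(x_1),\ \nu\delta\,v(x_2)\}=\min\{v(f),\ \nu\delta\,v(P)\}.
\end{equation}
Consequently there is at most one admissible center of each slope.
\end{Lem}

Equation~\eqref{eq:valuative} is the meaning of \eqref{eq:formula}.

\begin{proof}
The inequality $\le$ follows from \eqref{eq:key} and $\delta\ge1$. The opposite inequality is clear if $\delta=1$ or $v(x_1)\ge\delta v(x_2)$. In the remaining case $c_0$ is a unit, and the first term of \eqref{eq:key} has smaller value than all the others. So $v(f)=\nu v(x_1)$, which proves \eqref{eq:valuative}.

The right side of \eqref{eq:valuative} does not involve the parameters. If $(y_1^\nu,y_2^{\nu\delta})$ is also admissible, taking $v=v_J$ therefore gives $\min\{\nu v_J(y_1),\nu\delta v_J(y_2)\}=1$. Thus $y_i\in I_{w_i}$, and the second filtration is contained in the first. By symmetry they are equal.
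\end{proof}

\begin{Lem}[Existence]\label{Lem:exists}
Suppose that the one-dimensional local ring $A=(R_P/(f))_\rd$ is not regular and that its normalization $\tilde A$ is finite over $A$. Then a maximal center exists.
\end{Lem}

\begin{proof}
The module $\tilde A/A$ has finite length, so $P^e\tilde A\subset A$ for some $e\ge1$. Suppose that \eqref{eq:key} holds with $\delta\ge e+1$. Then $c_0$ is a unit and $x_1^\nu\in x_2A$. So $x_2$ lies in no minimal prime of $A$, and is a non-zero-divisor. Dividing \eqref{eq:key} by $c_0x_2^{\nu(e+1)}$ shows that $x_1/x_2^{e+1}$ is integral over $A$. Hence
\[
x_1\in x_2\cdot x_2^e\tilde A\subset x_2A .
\]
The maximal ideal $PA$ is then principal, a contradiction.

Thus all admissible slopes are less than $e+1$. Moreover, \eqref{eq:key} shows that a slope $\delta$ can be replaced by $\min_{1\le i\le\nu}\lceil i\delta\rceil/i$, which is at least $\delta$ and lies in $\frac1{\nu!}\IZ$. So there is a largest admissible slope.
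\end{proof}

\begin{Lem}[Criterion]\label{Lem:criterion}
An admissible center $J=(x_1^\nu,x_2^{\nu\delta})$ is maximal if and only if every component of the divisor $V(F)$ has multiplicity less than $\nu$.
\end{Lem}

\begin{proof}
The ring $\bar R[X_1,X_2]$ is factorial. So we must show that a larger slope is admissible if and only if $F$ is divisible by the $\nu$-th power of a non-unit.

Let $(y_1^\nu,y_2^{\nu\delta'})$ be admissible with $\delta'>\delta$. Then $(y_1^\nu,y_2^{\nu\delta})$ is admissible, so it equals $J$ by Lemma~\ref{Lem:unique}. In the expression \eqref{eq:key} for $y_1,y_2,\delta'$, all terms but the first lie in $I_{\ell+1}$. Hence $F$ is a multiple of the $\nu$-th power of the class of $y_1$ in $I_{w_1}/I_{w_1+1}$.

Conversely, let $F=G^\nu H$ with $G$ a non-unit. The factors $G$ and $H$ are homogeneous, and homogeneous non-units lie in $\nn$. By \eqref{eq:orderF}, $H$ is a unit and $G\notin\nn^2$. Thus $G$ has degree $w_1$, so
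\[
G=\alpha X_1+\beta X_2^\delta,\qquad \alpha,\beta\in\bar R,
\]
where the second term is absent if $\delta\notin\IZ$. As $G\notin\nn^2$, we may assume that $\alpha$ is a unit, after exchanging $x_1$ and $x_2$ if necessary when $\delta=1$. Lift $\alpha,\beta$ to $R$ and replace $x_1$ by $\alpha x_1+\beta x_2^\delta$. This does not change $J$, and now $f\in(x_1^\nu)+I_{\ell+1}$. So $f$ has an expression \eqref{eq:key} with integers $j_i>i\delta$ in place of $\lceil i\delta\rceil$. The slope $\min_i j_i/i>\delta$ is therefore admissible.
\end{proof}

\section{Orbits and generic translates}\label{Sec:orbits}

Let $T=\Gm^n$ act on a $k$-scheme $X$. The action and the projection $\sigma,\pr\colon T\times X\to X$ are both smooth. The \emph{orbit} of a point $z\in X$, closed or not, is $\sigma(\pr^{-1}(z))$. Orbits are the fibers of $|X|\to|[X/T]|$, and their closures are $T$-stable. We give stable closed subsets their reduced structure, which is stable because $T$ is smooth.

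Let $\zeta$ be the generic point of $\pr^{-1}(z)=T_{\kappa(z)}$. The \emph{generic translate} $z^*=\sigma(\zeta)$ is the generic point of the orbit of $z$.

\begin{Lem}\label{Lem:translate}
The scheme $X$ is regular at $z$ if and only if it is regular at $z^*$. In that case a $T$-stable hypersurface of $X$ has the same order at $z$ and at $z^*$.
\end{Lem}

\begin{proof}
Apply Remark~\ref{Rk:conventions}(2) to $\pr$ and $\sigma$ at $\zeta$.
\end{proof}

\begin{Lem}\label{Lem:codim}
Let $T$ and $\cW$ be as in Theorem~\ref{Thm:main}. Every orbit closure $Y\subset\cW$ has dimension at least $n$. Hence $\dim\cO_{\cW,z^*}\le2$ for all $z\in\cW$.
\end{Lem}

\begin{proof}
This is familiar when $\cW$ is of finite type, and we check it in general. Choose a closed point $p\in Y$ and an algebraic closure $\Omega$ of $\kappa(p)$. Let $\rho\colon T_\Omega\to Y$ be the map $t\mapsto tp$. Since $n\le\dim\cO_{Y,p}+\dim\rho^{-1}(p)$, it suffices to show that each reduced irreducible component $V$ of $\rho^{-1}(p)$ is a point.

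For $b\in\kappa(p)$, the values of the function $\rho^*b$ on $V(\Omega)$ are images of $b$ under $k$-embeddings $\kappa(p)\to\Omega$. They are either finite in number or all transcendental over $k$. In both cases $\rho^*b$ omits infinitely many values, so it is constant by Chevalley's theorem. Thus $tp\in\cW(\Omega)$ is independent of $t\in V(\Omega)$, and $V(\Omega)$ lies in a coset of a finite stabilizer.
\end{proof}

\begin{Cor}\label{Cor:orbits}
Let $T$ and $\cZ\subset\cW$ be as in Theorem~\ref{Thm:main}. The singular locus $\Sigma$ of $\cZ_\rd$ is a finite union of closed orbits. Each of them has dimension $n$ and satisfies the hypotheses of Theorem~\ref{Thm:center}.
\end{Cor}

\begin{proof}
The set $\Sigma$ is closed, $T$-stable, and of codimension at least two in $\cW$. By Lemma~\ref{Lem:codim}, for every $z\in\Sigma$ the point $z^*$ has codimension exactly two, so it is a generic point of $\Sigma$.

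Let $\cQ$ be a component of $\Sigma$, with generic point $q$. As $q^*$ specializes to $q$, we have $q^*=q$. So $\cQ$ is an orbit closure, of codimension two and dimension $n$. For $z\in\cQ$ we get $z^*\in\cQ$, and hence $z^*=q$. Therefore $\cQ$ is a single orbit. By Lemma~\ref{Lem:translate} it is regular, and the order of $\cZ$ is constant on it.
\end{proof}

\section{Proofs}\label{Sec:proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:center}]
Let $q$ be the generic point of $\cQ$. For any $p\in\cQ$, take $R=\cO_{\cW,p}$, let $P$ be the ideal of $\cQ$, and let $f$ be an equation of $\cZ$. The order of $f$ is $\nu$ at both $q$ and $p$, so $f\in P^\nu\smallsetminus\mm^{\nu+1}$ by \eqref{eq:symbolic}. Lemma~\ref{Lem:exists} gives a maximal center $J_p$ on $R$. The condition of Lemma~\ref{Lem:criterion} is preserved by localization, so $J_p$ remains maximal on $R_P=\cO_{\cW,q}$. Hence its slope does not depend on $p$.

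The parameters of $J_p$ define an admissible center on a neighborhood of $p$. By Lemma~\ref{Lem:unique} these centers agree on overlaps. They glue to a center $J$ along $\cQ$ which is maximal at every point of $\cQ$. Now (1) follows from Lemma~\ref{Lem:unique}, and (2) from Lemma~\ref{Lem:criterion}.

For (3), the schemes $\cW_1$ and $g^{-1}\cQ$ are regular, $g^{-1}\cZ$ has order $\nu$ at all points of $g^{-1}\cQ$, and $J$ pulls back to an admissible center. The new weighted normal cone is the preimage of $\cC$ under the regular morphism $\cN\times_\cW\cW_1\to\cN$. This morphism preserves orders and, being flat, sends generic points of the new cone to generic points of $\cC$. So all multiplicities are still less than $\nu$. Lemmas~\ref{Lem:criterion} and~\ref{Lem:unique} give maximality and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
(1) By Corollary~\ref{Cor:orbits}, Theorem~\ref{Thm:center} applies to $\cQ$. It gives $J$, its uniqueness, the value of $a_1$, and stability under separable extensions. The smooth morphisms $\sigma$ and $\pr$ both pull $(\cZ,\cQ)$ back to $(T\times\cZ,T\times\cQ)$. Thus $\sigma^*J=\pr^*J$ by Theorem~\ref{Thm:center}(3), which says that $J$ is $T$-invariant.

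\smallskip
(2) The ideals $\cI_m$ are $T$-stable. So $T$ acts on $B$, fixing $s$ and commuting with $\Gm$, and $T'$ acts on $\cW'=B_+$. The stabilizer of a geometric point with $x_i'\neq0$ maps to a stabilizer in $T$, with kernel contained in $\Gmu_{w_i}$. It is therefore finite. Finite subgroup schemes of tori are linearly reductive, so both quotient stacks are tame.\footnote{The inertia is also finite, as the definition in \cite{AOV} requires. Over $\bar k$, any two geometric points $z$ and $tz$ lie in a common translate of an affine open set, so the stabilizer scheme is closed in $T\times\cW$ even if $\cW$ is not separated. Its fibers have bounded order, so it is supported on $T[N]\times\cW$ for some $N$. The same applies to $T'$ and $\cW'$.}

The base change of $[\cW'/T']\to[\cW/T]$ to the smooth cover $\cW$ is $[B_+/\Gm]\to\cW$, so this morphism is the weighted blow-up along $\bar J$. We recall why it is proper. The map $[B_+/\Gm]\to\cW$ factors through $\Proj\bigoplus_{m\ge0}\cI_m$, which is proper over $\cW$. On the chart $x_i'\ne0$ the first factor is $[\Spec D/\Gmu_{w_i}]\to\Spec D^{\Gmu_{w_i}}$ with $D=\tilde R/(x_i'-1)$, and this is proper because $\Gmu_{w_i}$ is finite and $D$ is finite over its invariants.

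Since $x_i=s^{w_i}x_i'$, the points of $\cW'$ over $\cQ$ are those of the exceptional divisor $\cE=\cN\cap\cW'$, and
\begin{equation}\label{eq:off}
\cW'\smallsetminus\cE=(\cW\smallsetminus\cQ)\times\Gm .
\end{equation}
Hence the morphism is birational. By Lemma~\ref{Lem:Rees}, $\cW'$ is regular and $\cE$ is a regular divisor of dimension $\dim\cQ+2=n+2$. Together with \eqref{eq:off} this gives $\dim\cW'=n+3$. The ideal of $\cZ'$ is generated by $\cI_\cZ s^{-\ell}$, so it is $T'$-stable. Thus $T'$ and $\cZ'\subset\cW'$ satisfy the hypotheses of the theorem, with $n+1$ in place of $n$.

\smallskip
(3) The logarithmic order of $\cZ'$ at $z\in\cE$ is by definition the order at $z$ of the hypersurface $\cZ'\cap\cE=\cC\cap\cE$ of $\cE$. By Lemma~\ref{Lem:translate} for $T'$, it equals the order of $\cC$ at $z^*$. By Lemma~\ref{Lem:codim} for $\cW'$, the point $z^*$ has codimension at most one in $\cE$. So this order is either zero or the multiplicity of a component of $\cC$, and it is less than $a_1$ by Theorem~\ref{Thm:center}(2). The first entry of an invariant of $\cZ'$ is the order, which is at most the logarithmic order. So the invariant drops too.

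\smallskip
For termination, let $M$ be the largest order of $\cZ$ along a singular orbit of $\cZ_\rd$, and let $r$ be the number of such orbits of order $M$. Both are finite by Corollary~\ref{Cor:orbits}. Blow up one of these $r$ orbits. By \eqref{eq:off}, the singular orbits of $\cZ'_\rd$ outside $\cE$ correspond to the other singular orbits of $\cZ_\rd$, with the same orders. By (3), those in $\cE$ have order less than $M$. So $(M,r)$ decreases lexicographically, and after finitely many steps $\cZ^{(m)}_\rd$ is regular. By (2), the composite $[\cW^{(m)}/T^{(m)}]\to[\cW/T]$ is a proper birational morphism of regular tame stacks, and it is an isomorphism away from the singular locus of $[\cZ/T]_\rd$. It is the required embedded resolution.
\end{proof}

\section{Comparison with earlier work}\label{Sec:comparison}

The argument differs from that of \cite{AQS} in four places.
\begin{enumerate}
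\item \emph{The invariant.} The existence of the best parameters and the invariance of $\delta$ are imported in \cite[Theorem~2.3]{AQS}. They rest on Hironaka's vertex preparation in the completion \cite{Hironaka}, its algebraization by Cossart and Piltant \cite{CP}, and the invariance theorem of Cossart, Jannsen and Schober \cite{CJSch}. Here Section~\ref{Sec:local} derives all that is needed from \eqref{eq:key}, without completing.

\item \emph{The case $\delta=1$.} It is set apart in \cite[Remark~3.1]{AQS}, with a reference to theorems of Hironaka and Mizutani on the directrix. Here it is covered by the same lemmas as the other slopes.

\item \emph{Extension along the orbit.} In \cite[Section~5]{AQS} the center is spread out from the generic point, using translations by $T(k^\sep)$ and the density of these points. Here it is constructed over $k$ at every point of $\cQ$ directly.

\item \emph{Base change and the order.} Separable base change is proved in \cite[Theorem~3.5]{AQS} by extracting $p$-th roots and making a Tschirnhaus substitution. Here base change and the drop of the order both follow from Lemma~\ref{Lem:criterion}, and the characteristic plays no role.
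\end{enumerate}

Several ingredients are borrowed. The substitution in Lemma~\ref{Lem:criterion} goes back to Newton, and is one step of Hironaka's solving of vertices \cite{Hironaka}. That the initial form at the maximal center is not a $\nu$-th power is also what drives \cite{AQS-plane,AQS}. The dominant term argument in Lemma~\ref{Lem:unique} appears in the uniqueness proof of \cite[Theorem~4.2]{AQS-plane}; we apply it to all valuations to obtain \eqref{eq:formula}. Working on $B_+$ and reading its singularities from the weighted normal cone follows \cite{Wlodarczyk,QR}. Finiteness of normalization is a classical way to terminate the resolution of curves \cite[Chapter~1]{Kollar}. The link between slopes and integral closure underlies the Samuel slope of Benito, Bravo and Encinas \cite{BBE}, and Lemma~\ref{Lem:exists} is an elementary one-dimensional counterpart of the finiteness theorem \cite[Theorem~4.5]{BEG}.

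\begin{Ex}
We close by illustrating the role of the generic translate. Let $k$ be algebraically closed of characteristic $p>0$. Let $\Gm$ act on $\Spec k[u^{\pm1},x,y]$ with weights $(p,0,1)$, and take $f=y^p-ux^{2p}$. The singular orbit $\cQ=V(x,y)$ has stabilizer $\Gmu_p$. For $J=(y^p,x^{2p})$ the initial form $Y^p-uX^{2p}$ is irreducible. So $J$ is maximal, and the proof of Theorem~\ref{Thm:main}(3) shows that the proper transform is regular. This cannot be seen on a slice $u=c$, where the initial form becomes a $p$-th power.

Without the action, the order need not drop. For $f=y^2-u^3x^2$ on $\IA^3_k$ and $\cQ=V(x,y)$, Theorem~\ref{Thm:center} gives $J=(y^2,x^2)$, with irreducible initial form $Y^2-u^3X^2$. The proper transform still has order two along $s=u=y'=0$. This locus has codimension two in $\cE$, and Lemma~\ref{Lem:codim} is what excludes such loci in Theorem~\ref{Thm:main}.
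\end{Ex}

\end{document}
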